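\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Nplus}{\mathbb{N}_{+}}
\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\ceq}{\operatorname{ceq}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Twisted Schur weights and the classification of symmetric generating functions of reverse plane partitions}
\author{Claude}
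\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The refined dual stable Grothendieck polynomials count reverse plane partitions with a weight that is a product over the connected components of the level sets. Galashin, Grinberg and Liu proved that they are symmetric. We determine all weights of this kind that give a symmetric function for every skew shape, assuming only that no single cell has weight zero. Apart from one trivial family, they are obtained by conjugating a specialization of the Schur weight by a function that is multiplicative up to a twist. We deduce a converse to the theorem of Galashin, Grinberg and Liu, and we give a deformation of the dual stable Grothendieck polynomials, with a positive product weight, whose twist is nonzero.
\end{abstract}

\section{Introduction}

Lam and Pylyavskyy \cite{LP} showed that counting reverse plane partitions by the number of columns containing each entry produces symmetric functions, the \emph{dual stable Grothendieck polynomials} $g_\lm$. Galashin, Grinberg and Liu \cite{GGL} refined them by parameters $t_1,t_2,\ldots$. We recall the definition in the form that we shall generalize.

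Each level set $T^{-1}(i)$ of a reverse plane partition $T$ is a skew shape. For a skew shape $D$, let $\col(D)$ be the number of its columns, and let $\ceq_i(D)$ be the number of columns in which $D$ meets both row $i$ and row $i+1$. Then the refined polynomial $\widetilde g_\lm$ is the series
\begin{equation}\label{eq.F}
F^w_\lm=\sum_{\substack{T\text{ is a reverse plane}\\ \text{partition of shape }\lm}}\ \prod_{i\ge1}w_{T^{-1}(i)}(x_i)
\end{equation}
for the weight
\begin{equation}\label{eq.GGL}
w_D(x)=x^{\col(D)}\prod_{i\ge 1}t_i^{\ceq_i(D)}.
\end{equation}
The main theorem of \cite{GGL} says that $\widetilde g_\lm$ is symmetric in $x_1,x_2,\ldots$.

Further symmetric series of the form \eqref{eq.F} have been found since. Yeliussizov \cite{Ye} gave a two-parameter deformation of $g_\lm$, and Hwang, Jang, Kim, Song and Song \cite{H1,H2} unified it with $\widetilde g_\lm$, using one parameter for each row and one for each column. All of these weights are \emph{local}: the weight of a shape is the product of the weights of its connected components. There are also generalizations to other kinds of fillings, namely set-valued reverse plane partitions \cite{GKL} and triples of tableaux \cite{AY}. We do not treat those here.

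Each of these results exhibits a particular symmetric family. Our main result, Theorem~\ref{thm.main}, is a necessary and sufficient condition. We allow an arbitrary power series $w_D(x)$ without constant term for every connected shape $D$, depending on the position of $D$ as well as its form, and require only that single cells have nonzero weight. We show that, up to rescaling, the weights for which all $F^w_\lm$ are symmetric form two families. In the first, every $F^w_\lm$ is a polynomial in one series $\sum_i\xi(x_i)$. In the second, $w$ is a conjugate of a specialized Schur weight by a function $U$ whose values on connected shapes are arbitrary, and whose values on disconnected shapes are governed by an arbitrary array $\theta=(\theta_{ab})_{1\le a<b}$, the \emph{twist}.

Under a normalization satisfied by all the examples above, Theorem~\ref{thm.coord} gives free coordinates on the set of solutions. It follows that the refinement \eqref{eq.GGL} cannot be improved: it is the most general symmetric local weight of the form $c_Dx^{\col(D)}$ in which single cells have weight $x$. The families of \cite{LP,GGL,Ye,H1,H2} all have twist zero, but we give an explicit positive weight whose twist is not zero.

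Some of the ideas come from elsewhere. Reading symmetry as a commutation relation goes back at least to Fomin and Greene \cite{FG}. Expansions with a skew Schur function between two constant factors appear in \cite{H1,AY}. Our twist is an abelian Drinfeld twist as in \cite{Re}, and is the counterpart of the bilocal deformations of spin chains of Bargheer, Beisert and Loebbert \cite{BBL} (see also \cite{SdL}). The principle that one conservation law forces infinitely many is familiar for translation-invariant chains; see Hokkyo \cite{Ho} for a theorem of this type. We use none of these results. The main work in this paper is to prove that, for reverse plane partitions, there are no further solutions.

Section~\ref{sect.notations} fixes notation. In Section~\ref{sect.def} we state the classification and reduce it to a lemma about centralizers. Section~\ref{sect.construction} constructs the functions $U$, and Section~\ref{sect.proof} proves the lemma. In Section~\ref{sect.classical} we locate the known families and prove the converse to the theorem of \cite{GGL}. Section~\ref{sect.example} treats the example with nonzero twist.

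\section{Notations and definitions}\label{sect.notations}

Throughout, $K$ is a field of characteristic $0$. Parameters such as the $t_i$ are elements of $K$, and may be indeterminates.

\subsection{Partitions and shapes}

A \emph{cell} is an element $(i,j)$ of $\Nplus^2$, drawn in row $i$ and column $j$ in English notation. Its \emph{content} is $j-i$. Cells are ordered componentwise. A \emph{shape} is a set of cells of the form $\lm$, or equivalently a finite convex subset of this poset. We do not identify a shape with its translates. A \emph{reverse plane partition} (rpp) of shape $D$ is an order-preserving map $D\to\Nplus$.

A shape is \emph{connected} if it is nonempty and edge-connected. We write $D\succ E$ if every cell of $D$ is strictly above and strictly to the right of every cell of $E$. In this case $D\cup E$ is a shape. The components of any shape can be numbered so that $D_1\succ\cdots\succ D_r$. A \emph{ribbon} is a connected shape with no $2\times2$ square, and $\row(D)$ is the number of rows of $D$.

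A connected shape with $m\ge2$ rows is described by the index of its top row and by two sequences $\lambda_1\ge\cdots\ge\lambda_m$ and $\mu_1\ge\cdots\ge\mu_m\ge0$: its $r$-th row occupies the columns $\mu_r+1,\ldots,\lambda_r$. The only further condition is
\begin{equation}\label{eq.conn}
\mu_r<\lambda_{r+1}\qquad(1\le r<m).
\end{equation}
We call the shape \emph{blunt} if $\lambda_1=\lambda_2$. A connected shape with at least two cells is \emph{sharp} if it is not blunt, that is, if its last column has only one cell. One-row shapes with at least two cells are sharp.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions over $K$, with its Hall inner product, and let $\Lambda_q$ be the ring of symmetric polynomials in $q$ variables. We use the notation $e_k,h_k,p_k,s_D$ and the basic results of \cite[Chapter I]{Mac}. In particular, the Murnaghan--Nakayama rule says that $\langle p_k,s_D\rangle=(-1)^{\row(D)-1}$ if $D$ is a ribbon with $k$ cells, and $\langle p_k,s_D\rangle=0$ otherwise.

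\subsection{The algebra of shapes}

Let $\A$ be the algebra of all $K$-valued functions on shapes, with the product
\[
(fg)(D)=\sum_{I\text{ is an order ideal of }D}f(I)\,g(D\setminus I).
\]
Its unit is the indicator function of $\varnothing$. A function has \emph{degree} $n$ if it is supported on shapes with $n$ cells, and $\A$ is complete for this grading. So every $f$ with $f(\varnothing)=1$ has an inverse and a logarithm. Since $(fg)(D)$ involves only subsets of $D$, any identity in $\A$ may be restricted to the shapes lying in a given set of rows or columns.

We regard $f\in\Lambda$ as the function $D\mapsto\langle f,s_D\rangle$. This is an algebra homomorphism $\Lambda\to\A$, because the coproduct of $s_D$ is $\sum_I s_I\otimes s_{D\setminus I}$. In particular, the ribbon functions $p_1,p_2,\ldots\in\A$ commute.

Let $\A^{(2)}$ be the algebra of functions on pairs of possibly empty shapes $(D,E)$ with $D\succ E$, with the above product in each argument. Define $\A^{(3)}$ in the same way, using triples that are pairwise related by $\succ$. Put
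\[
(f\otimes g)(D,E)=f(D)g(E),\qquad (\Delta f)(D,E)=f(D\cup E).
\]
The cells of $D$ are incomparable with those of $E$, so $\Delta:\A\to\A^{(2)}$ is an algebra homomorphism.

Let $\g\subset\A$ be the space of functions supported on connected shapes, and $\g_n$ its part of degree $n$. We have $f\in\g$ if and only if $\Delta f=f\otimes1+1\otimes f$. Hence $\g$ is closed under commutators. It contains all $p_k$.

\section{Local weights}\label{sect.def}

\subsection{Definition}

A \emph{local weight} $w$ assigns a series $w_D(x)\in xK[[x]]$ to every connected shape $D$. We extend it to all shapes by taking the product over components, so that $w_\varnothing=1$, and view it as an element $w(x)$ of $\A[[x]]$. Locality then reads $\Delta w=w\otimes w$. Equivalently, $\log w\in x\g[[x]]$.

We call $w$ \emph{symmetric} if the series $F^w_D$ of \eqref{eq.F} is symmetric for every shape $D$. An rpp is a chain of order ideals, so
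\[
F^w_D(x_1,\ldots,x_n,0,0,\ldots)=\bigl(w(x_1)\cdots w(x_n)\bigr)(D).
\]
Thus $w$ is symmetric if and only if $w(x)w(y)=w(y)w(x)$, that is, if and only if the coefficients of $\log w$ commute with each other.

\begin{example}
The \emph{Schur weight} is $\sigma(x)=\sum_{k\ge0}x^kh_k=\exp\bigl(\sum_{k\ge1}x^kp_k/k\bigr)$. It has $\sigma_D(x)=x^{|D|}$ if $D$ is a horizontal strip, and $\sigma_D(x)=0$ otherwise. Hence $F^\sigma_D=s_D$.
\end{example}

We call $w$ \emph{nondegenerate} if $w_{\{c\}}\ne0$ for every cell $c$. Given nonzero scalars $a_c$, one for each cell, the \emph{rescaling} of $w$ is the weight $w_D\prod_{c\in D}a_c$. Rescaling multiplies each $F^w_D$ by a nonzero constant.

\begin{definition}\label{def.twist}
For an array $\theta=(\theta_{ab})_{1\le a<b}$ of scalars, put
\[
J=\exp\Bigl(\sum_{a<b}\theta_{ab}\,p_a\otimes p_b\Bigr)\in\A^{(2)}.
\]
A function $U\in\A$ is \emph{twisted multiplicative}, with \emph{twist} $\theta$, if $U(\varnothing)=1$ and $\Delta U=(U\otimes U)J$. It is \emph{normalized} if it vanishes on the partitions $(1),(2),(3),\ldots$.
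\end{definition}

For $\theta=0$ this says that $U$ is multiplicative over components. In general there are correction terms. For instance, if $E$ is a horizontal domino and $\{c\}\succ E$, then $U(\{c\}\cup E)=U(\{c\})U(E)+\theta_{12}$. We shall see in Section~\ref{sect.construction} that $\theta$ and the values of $U$ on connected shapes can be chosen freely and determine $U$.

\subsection{The classification statement}

\begin{theorem}\label{thm.main}
A nondegenerate local weight is symmetric if and only if it is a rescaling of a weight of one of the following two types.
\begin{enumerate}
\item[\textbf{(I)}] $w=\exp(\xi(x)H)$, where $H\in\g$ and $\xi\in xK[[x]]$.
\item[\textbf{(II)}] $w=U\exp\bigl(\sum_{k\ge1}\xi_k(x)p_k/k\bigr)U^{-1}$, where $U$ is twisted multiplicative and $\xi_1,\xi_2,\ldots\in xK[[x]]$.
\end{enumerate}
Moreover, every expression of type (I) or (II) is a symmetric local weight.
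\end{theorem}

In type (I), each $F^w_D$ is a polynomial in $\sum_i\xi(x_i)$. In type (II), the Cauchy identity gives
\begin{equation}\label{eq.expansion}
F^w_\lm=\sum_{\mu\subseteq\rho\subseteq\nu\subseteq\lambda}U(\rho/\mu)\;\varphi(s_{\nu/\rho})\;U^{-1}(\lambda/\nu),
\end{equation}
where $\varphi$ is the homomorphism on $\Lambda$ with $\varphi(p_k)=\sum_i\xi_k(x_i)$.

\begin{remark}
Some nondegeneracy assumption is unavoidable. A local weight that vanishes on all connected shapes not contained in the first row is an arbitrary unitriangular matrix $w(x)$ with $w(0)=1$. Classifying the symmetric ones would include classifying pairs of commuting nilpotent matrices, which is a wild problem.
\end{remark}

We call $w$ \emph{column-linear} if $w_{\{c\}}=x$ for every cell $c$, and $w_D\in Kx$ for every connected shape $D$ with one column. The weight \eqref{eq.GGL} is column-linear. For such weights we can list the free parameters.

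\begin{definition}
The \emph{test shapes} are
\begin{enumerate}
\item[(T1)] all sharp shapes;
\item[(T2)] the shapes $(v,v)/(v-1)$ for $v\ge1$, and their downward translates;
\item[(T3)] the shapes $(v,v)/(v-u)$ for $2\le u\le v$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm.coord}
\textbf{(a)} The symmetric column-linear weights are exactly the weights $U\sigma(x)U^{-1}$ with $U$ twisted multiplicative. One can take $U$ to be normalized, and then $U$ is unique. The twist is determined by $w$.

\textbf{(b)} For every choice of scalars $b_D$, indexed by the test shapes, there is exactly one symmetric column-linear weight with $w_D'(0)=b_D$ for all test shapes $D$.
\end{theorem}

For these weights, $\varphi$ is the identity in \eqref{eq.expansion}. So $F^w_\lambda$ is $s_\lambda$ plus terms of lower degree, and the $F^w_\lambda$ form a basis of $\Lambda$.

\subsection{Reduction to a centralizer problem}

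If $U$ is twisted multiplicative, then $Up_kU^{-1}\in\g$. Indeed, $J$ commutes with $\Delta p_k=p_k\otimes1+1\otimes p_k$, and therefore
\[
\Delta(Up_kU^{-1})=(U\otimes U)J\,(\Delta p_k)\,J^{-1}(U\otimes U)^{-1}=Up_kU^{-1}\otimes1+1\otimes Up_kU^{-1}.
\]
Multiplying $U$ on the right by $\exp(\sum_kc_kp_k)$ changes neither the twist nor the elements $Up_kU^{-1}$. By choosing $c_1,c_2,\ldots$ in turn, we can make $U$ normalized.

Call $H\in\g$ \emph{monic} if its part of degree $1$ is $p_1$. Both theorems follow from the next lemma.

\begin{lemma}\label{lem.core}
\textbf{(a)} For every choice of scalars $b_D$, indexed by the test shapes, there is exactly one normalized twisted multiplicative $U$ with $(Up_1U^{-1})(D)=b_D$ for all test shapes $D$.

\textbf{(b)} If a monic $H\in\g$ commutes with some element of $\g\setminus KH$, then $H=Up_1U^{-1}$ for a twisted multiplicative $U$.

\textbf{(c)} If $U$ is twisted multiplicative, then the elements of $\g$ that commute with $Up_1U^{-1}$ are the series $\sum_{k\ge1}c_kUp_kU^{-1}$ with $c_k\in K$.
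\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main} using Lemma~\ref{lem.core}]
In both types, the coefficients of $\log w$ lie in $\g$ and commute. So $w$ is local and symmetric.

Conversely, let $w$ be nondegenerate and symmetric. Symmetry on a domino $\{c,c'\}$ says that $w_{\{c\}}(x)w_{\{c'\}}(y)=w_{\{c\}}(y)w_{\{c'\}}(x)$. Hence the weights of single cells are all proportional, and after rescaling they are equal. Some coefficient of $\log w$ is then a nonzero multiple of a monic $H$. If all coefficients of $\log w$ lie in $KH$, then $w$ has type (I). Otherwise, parts (b) and (c) of the lemma show that $w$ has type (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.coord} using Lemma~\ref{lem.core}]
On the shapes inside one column we have $\sigma(x)=1+xp_1$. So $U\sigma(x)U^{-1}$ is column-linear, and its derivative at $0$ is $Up_1U^{-1}$.

Conversely, let $w$ be symmetric and column-linear, and let $H=w'(0)$. The coefficient of $x^2$ in $\log w$ is $0$ on single cells and $-1/2$ on vertical dominoes, so it is not in $KH$. By the lemma, $H=Up_1U^{-1}$ and $U^{-1}wU=\exp(\sum_k\xi_kp_k/k)$ for some $U$ and $\xi_k$. Inside the first column we have $w=1+xH$, and hence $U^{-1}wU=\sigma(x)$ there. No $p_k$ vanishes on this column, so $\xi_k=x^k$ for all $k$. Thus $w=U\sigma(x)U^{-1}$. The remaining assertions follow from Lemma~\ref{lem.core}(a).
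\end{proof}

\section{Construction of $U$}\label{sect.construction}

\begin{proposition}\label{prop.exist}
For every $\theta$, every function on connected shapes extends uniquely to a twisted multiplicative function with twist $\theta$.
\end{proposition}

\begin{proof}
For a disconnected shape $D$ with top component $D_1$, we are forced to put
\begin{equation}\label{eq.rec}
U(D)=\bigl((U\otimes U)J\bigr)(D_1,D\setminus D_1).
\end{equation}
This defines $U$ by induction on size. We prove $U(D\cup E)=((U\otimes U)J)(D,E)$ for all $D\succ E$, by induction on $|D|+|E|$.

This is clear if $D$ or $E$ is empty, and it is \eqref{eq.rec} if $D$ is connected. Otherwise write $D=D_1\cup D_2$, where $D_1$ is the top component. Let $J_{rs}\in\A^{(3)}$ be $J$ placed in the arguments $r$ and $s$. These three elements commute. Since $p_k\in\g$, we have $(1\otimes\Delta)J=J_{12}J_{13}$ and $(\Delta\otimes1)J=J_{13}J_{23}$. The induction hypothesis applies to all subshapes of $D_2\cup E$ and of $D_1\cup D_2$. It shows that
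\[
\bigl((U\otimes U)J\bigr)(D_1,D_2\cup E)\qquad\text{and}\qquad\bigl((U\otimes U)J\bigr)(D_1\cup D_2,E)
\]
both equal $\bigl((U\otimes U\otimes U)J_{12}J_{13}J_{23}\bigr)(D_1,D_2,E)$. The first of them is $U(D\cup E)$.
\end{proof}

The function $U$ determines $J$, and hence $\theta$. We regard the values $U(D)$ on connected shapes with $|D|=d$, together with the $\theta_{ab}$ with $a+b=d$, as the \emph{parameters of level $d$}.

Define $B_{ab}\in\A$ by $B_{ab}(D)=p_a(D_1)p_b(D_2)$ if $D$ has exactly two components $D_1\succ D_2$, and $B_{ab}(D)=0$ otherwise. Let $\mathcal W_d$ be the space of functions
\begin{equation}\label{eq.W}
W=V+\sum_{\substack{a<b\\a+b=d}}\epsilon_{ab}B_{ab},\qquad V\in\g_d,\quad V\bigl((d)\bigr)=0,\quad\epsilon_{ab}\in K.
\end{equation}
Suppose that two normalized twisted multiplicative functions $U$ and $\widetilde U$ have the same parameters in all levels below $d$. By \eqref{eq.rec}, $\widetilde U-U$ is $W$ plus terms of degree $>d$, where $V$ and $\epsilon_{ab}$ are the differences of the parameters of level $d$. Consequently,
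\begin{equation}\label{eq.variation}
\widetilde Up_1\widetilde U^{-1}-Up_1U^{-1}=(Wp_1-p_1W)+(\text{terms of degree}>d+1).
\end{equation}

\section{Proof of Lemma~\ref{lem.core}}\label{sect.proof}

Put $\partial_kf=fp_k-p_kf$. The operators $\partial_k$ commute with each other and preserve $\g$. Explicitly,
\begin{equation}\label{eq.partial}
(\partial_kf)(D)=\sum_{R\text{ outer}}p_k(R)f(D\setminus R)-\sum_{R\text{ inner}}p_k(R)f(D\setminus R),
\end{equation}
where $R$ runs over the ribbons with $k$ cells in $D$. Here $R$ is \emph{inner} if it is an order ideal of $D$, and \emph{outer} if $D\setminus R$ is one.

\subsection{Plan of the proof}

We first reduce the lemma to linear algebra.

\begin{proposition}\label{prop.linear}
\textbf{(a)} The kernel of $\partial_1$ on $\g_d$ is $Kp_d$.

\textbf{(b)} For $n\ge2$, the map sending $W\in\mathcal W_{n-1}$ to the values of $\partial_1W$ on the test shapes with $n$ cells is a bijection onto all families of such values.

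\textbf{(c)} Let $n,k\ge2$. If $X\in\g_n$ vanishes on all test shapes and $\partial_kX\in\partial_1\g$, then $X=0$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem.core} using Proposition~\ref{prop.linear}]
(a) By \eqref{eq.variation}, the values of $Up_1U^{-1}$ on the test shapes with $n$ cells depend only on the parameters of level at most $n-1$. By Proposition~\ref{prop.linear}(b), they depend bijectively on those of level $n-1$ once the lower ones are fixed. So we can solve for the parameters level by level, in exactly one way.

(c) Write $P_d=Up_dU^{-1}$. If $G\in\g$ is nonzero and commutes with $P_1$, then its lowest part is killed by $\partial_1$, so it is $c_dp_d$ for some $d$. Subtract $c_dP_d$ and repeat.

(b) Let $G\in\g\setminus KH$ commute with $H$. As before, its lowest part is a multiple of some $p_k$. After subtracting a multiple of $H$ and scaling, we may assume that it is $p_k$ with $k\ge2$. By (a), choose $U$ so that $P_1=Up_1U^{-1}$ agrees with $H$ on the test shapes. Suppose that $H\ne P_1$, and let $X\in\g_n$ be the lowest part of $H-P_1$. Then $n\ge2$, and $X$ vanishes on the test shapes.

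Let $Y$ be $G$ minus any linear combination of the $P_d$. Then
\[
0=[G,H]=[G,H-P_1]+[Y,P_1].
\]
The first bracket on the right vanishes in degrees below $n+k$, and equals $-\partial_kX$ in degree $n+k$. If the lowest part of $Y$ has degree $d<n+k-1$, it is therefore killed by $\partial_1$, and we can remove it by subtracting a multiple of $P_d$. So we may assume that $Y$ vanishes in degrees below $n+k-1$. In degree $n+k$ we then get $\partial_kX\in\partial_1\g$. Proposition~\ref{prop.linear}(c) gives $X=0$, a contradiction.
\end{proof}

We prove Proposition~\ref{prop.linear} by induction on the number of rows. Parts (a) and (b) come first, and then part (c) for $k=2$. Finally we reduce general $k$ to $k=2$.

\subsection{Shapes with a fixed number of rows}

Let $M^m$ be the space of finite sums of homogeneous functions on connected shapes with exactly $m$ rows. We let $\partial_k$ act on $M^m$ by extending by zero, applying \eqref{eq.partial}, and restricting. These operators still commute. If $f\in\g_n$ vanishes on shapes with fewer than $m$ rows, then the restriction of $\partial_kf$ to $M^m$ is obtained by applying this action to the restriction of $f$.

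For $m\ge3$, call a connected shape \emph{reduced} if $\lambda_1=\lambda_2=\max(\lambda_3,\mu_1+1)$.

\begin{lemma}\label{lem.free}
\textbf{(a)} Let $m\ge2$. Every element of $M^m$ can be written as $\partial_1S+f$ for a unique $S\in M^m$ and a unique $f\in M^m$ supported on blunt shapes. We call $f$ its \emph{blunt part}.

\textbf{(b)} Let $m\ge3$. An element of $\partial_1M^m+\partial_2M^m$ that is supported on reduced shapes is zero. If $X\in M^m$ and $\partial_2X\in\partial_1M^m$, then $X\in\partial_1M^m$.
\end{lemma}

\begin{proof}
Let $q=1$ in (a) and $q=2$ in (b). Let $N\subset M^m$ consist of the functions supported on blunt shapes if $q=1$, and on reduced shapes if $q=2$. Both parts follow once we show that the natural map
\begin{equation}\label{eq.free}
K[\partial_1,\ldots,\partial_q]\otimes N\to M^m
\end{equation}
is bijective, where the first factor is a polynomial ring.

By \eqref{eq.conn}, every connected shape with $m$ rows arises uniquely from a blunt (respectively, reduced) shape by adding to $\lambda$ a partition $\kappa$ with at most $q$ parts, and every such $\kappa$ is allowed. Recording $\kappa$ by $s_\kappa$, we identify $M^m$ with $\Lambda_q\otimes N$. Put
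\[
\rk D=q\lambda_{q+1}+\sum_{r>q}\lambda_r-\sum_r\mu_r=|D|-\sum_{r\le q}(\lambda_r-\lambda_{q+1}).
\]
This does not depend on $\kappa$, and it takes finitely many values on shapes of a given size.

The operator $\partial_k$ enlarges a shape by a ribbon. Adding an outer ribbon within the first $q$ rows preserves $\rk$, and by the Murnaghan--Nakayama rule these terms together act as multiplication by $p_k$ on $\Lambda_q$. Every other term strictly increases $\rk$. Since $\Lambda_q=K[p_1,\ldots,p_q]$, the map \eqref{eq.free} is, in each degree, a bijection preserving $\rk$ plus a map raising $\rk$. So it is bijective.
\end{proof}

\subsection{The kernel of $\partial_1$ and the test shapes}

A blunt shape in rows $i,i+1$ is described by the lengths $u\le v$ of its two rows and by its last column $j\ge v$. When $i$ is fixed, we write $f(u,v;j)$ for the value of $f$ on this shape, and let this be $0$ unless $1\le u\le v$. Let $\chi_{u,v}$ be the indicator function of these shapes, with $j$ arbitrary.

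\begin{lemma}\label{lem.kernel}
Let $V\in\g_d$.

\textbf{(a)} The function $\partial_1V$ vanishes on one-row shapes if and only if, for each $i$, the function $V$ takes a constant value $c_i$ on the connected shapes with $d$ cells in row $i$. In that case, the blunt part of $\partial_1V$ on the two-row shapes in rows $i,i+1$ is $(c_i-c_{i+1})\chi_{1,d}$.

\textbf{(b)} Let $2\le m\le\infty$. If $\partial_1V$ vanishes on all shapes with at most $m$ rows, then so does $V-cp_d$ for some $c\in K$.
\end{lemma}

\begin{proof}
(a) On the shape occupying columns $j,\ldots,j+d$ of one row, we have
\begin{equation}\label{eq.onerow}
(\partial_1V)([j,j+d])=V([j,j+d-1])-V([j+1,j+d]).
\end{equation}
This gives the first claim. For the second, replace $V$ by $V-c_ip_d$, which does not change $\partial_1V$. Now $V$ vanishes in row $i$ and equals $c_{i+1}-c_i$ in row $i+1$. By \eqref{eq.partial}, these values contribute $(c_i-c_{i+1})\chi_{1,d}$ on two-row shapes. The two-row values of $V$ contribute an element of $\partial_1M^2$.

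(b) By (a), all $c_i$ have the same value $c$. So $V-cp_d$ vanishes on one-row shapes. Continue by induction on the number of rows, using the injectivity of $\partial_1$ from Lemma~\ref{lem.free}(a).
\end{proof}

The case $m=\infty$ is Proposition~\ref{prop.linear}(a).

\begin{lemma}\label{lem.B}
For $1\le a<b$, the blunt part of $\partial_1B_{ab}$ on the connected two-row shapes in rows $i,i+1$ is $-\chi_{a+1,b}$.
\end{lemma}

\begin{proof}
On these shapes, $\partial_1B_{ab}$ is $1$ on the ribbons with row lengths $(a,b+1)$, is $-1$ on the ribbons with row lengths $(a+1,b)$, and is $0$ otherwise. It is invariant under horizontal translation. By uniqueness, so are the two functions $S$ and $f$ attached to it by Lemma~\ref{lem.free}(a).

For any such invariant function $g$, put
\[
\widehat g=\sum g(\lm)\,h_{\lambda_1-\lambda_2}\,e_2^{\lambda_2-\mu_1}\,h_{\mu_1-\mu_2}\in\Lambda_2,
\]
where the sum is over the connected two-row shapes up to horizontal translation. In $\Lambda_2$ we have $p_1h_r=h_{r+1}+e_2h_{r-1}$. So adding an outer cell in all ways multiplies $\widehat g$ by $p_1$, and so does adding an inner cell. Hence $\widehat{\partial_1S}=0$, and
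\[
\widehat f=e_2(h_{a-1}h_b-h_ah_{b-1})=-e_2s_{(b-1,a)}=-s_{(b,a+1)}.
\]
Since the elements $\widehat\chi_{u,v}=s_{(v,u)}$ are linearly independent, $f=-\chi_{a+1,b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.linear}(b)]
Write $W$ as in \eqref{eq.W} with $d=n-1$. Let $c_i$ be the value of $V$ on the leftmost connected shape with $d$ cells in row $i$, so that $c_1=0$. Fix the $c_i$ and the $\epsilon_{ab}$. Then there is exactly one $V$ for which $\partial_1W$ takes prescribed values on the sharp shapes. Indeed, \eqref{eq.onerow} determines $V$ on one-row shapes, and Lemma~\ref{lem.free}(a) determines it on shapes with $2,3,\ldots$ rows in turn.

By linearity, it remains to treat the case where these prescribed values are zero. Then $\partial_1W$ equals its blunt part. By Lemmas~\ref{lem.kernel}(a) and~\ref{lem.B}, on the connected two-row shapes in rows $i,i+1$ we have
\begin{equation}\label{eq.tworow}
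\partial_1W=(c_i-c_{i+1})\chi_{1,n-1}-\sum_{a<b}\epsilon_{ab}\,\chi_{a+1,b}.
\end{equation}
So the values on the shapes (T2) are the differences $c_i-c_{i+1}$, and the values on the shapes (T3) are the numbers $-\epsilon_{ab}$. These can be prescribed freely, and they determine the $c_i$ and $\epsilon_{ab}$.
\end{proof}

Taking all $\epsilon_{ab}=0$ in the first paragraph of this proof, we also see that
\begin{equation}\label{eq.normal}
\text{for $n\ge2$, every $X\in\g_n$ is supported on blunt shapes modulo $\partial_1\g_{n-1}$.}
\end{equation}

\subsection{Two rows}\label{subsect.two}

For $f\in M^2$ and $r=1,2$, let $\sL_rf$ and $\sR_rf$ be the restrictions of $e_rf$ and $fe_r$ to two-row shapes. A shape inside two adjacent rows that contains a connected two-row shape is itself connected. So these are four commuting operators on $M^2$.

The operators $\sL_1$, $\sL_2$ and $\sR_2$ preserve the functions supported on blunt shapes, and act on them by
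\begin{align*}
(\sL_1f)(u,v;j)&=f(u-1,v;j)+f(u,v-1;j),\\
(\sL_2f)(u,v;j)&=f(u-1,v-1;j),\\
(\sR_2f)(u,v;j)&=f(u-1,v-1;j-1).
\end{align*}
Put $\nabla=\sR_2-\sL_2$. Inside two rows, $e_r=0$ for $r\ge3$. So $p_k=\pi_k(e_1,e_2)$ there, for the polynomial $\pi_k=e_1^k-ke_1^{k-2}e_2+\cdots$. Since $\partial_1=\sR_1-\sL_1$ and $\partial_k=\pi_k(\sR_1,\sR_2)-\pi_k(\sL_1,\sL_2)$, we obtain on $M^2$, for $k\ge2$,
\begin{equation}\label{eq.Q}
\partial_2=\partial_1(\sR_1+\sL_1)-2\nabla,\qquad\qquad\partial_k\equiv\nabla Q_k\pmod{\partial_1}.
\end{equation}
Here $Q_k$ is a polynomial in $\sL_1,\sL_2,\sR_2$, equal to $-k\sL_1^{k-2}$ plus terms of lower degree in $\sL_1$.

\begin{lemma}\label{lem.two}
Let $X\in\g_n$ be supported on blunt shapes, and suppose that $\partial_kX=\partial_1Y$ with $k\ge2$ and $Y\in\g_{n+k-1}$. Then $\nabla Q_kX=0$ in $M^2$. After subtracting a multiple of $p_{n+k-1}$, the function $Y$ vanishes on one-row shapes.
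\end{lemma}

\begin{proof}
The function $\partial_1Y=\partial_kX$ vanishes on one-row shapes. Take blunt parts in rows $i,i+1$. By \eqref{eq.Q} and Lemma~\ref{lem.kernel}(a), we get $\nabla Q_kX=(c_i-c_{i+1})\chi_{1,n+k-1}$. The left side is supported on shapes with $u\ge2$, so both sides vanish.
\end{proof}

\subsection{The case $k=2$}

\begin{proof}[Proof of Proposition~\ref{prop.linear}(c) for $k=2$]
Since $X$ vanishes on the shapes (T1), it is supported on blunt shapes. Write $\partial_2X=\partial_1Y$. By Lemma~\ref{lem.two}, we may assume that $Y$ vanishes on one-row shapes, and we have $\nabla X=0$. Thus $X(u,v;j)$ does not depend on $j$. Also, \eqref{eq.Q} and the injectivity of $\partial_1$ give
\begin{equation}\label{eq.Y}
Y=(\sR_1+\sL_1)X\quad\text{in }M^2.
\end{equation}
The shapes (T2) show that $X(1,v;j)=0$ in every pair of rows. Together with the shapes (T3), they show that $X$ vanishes in rows $1,2$.

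Suppose that $X$ vanishes in rows $i,i+1$. Then so does $Y$, by \eqref{eq.Y}. We show that $X$ vanishes in rows $i+1,i+2$.

Work inside the rows $i,i+1,i+2$. Write $X=X'+X''$ and $Y=Y'+Y''$, where $X',Y'$ are supported in the lower two rows and $X'',Y''\in M^3$. For a connected three-row shape $D$, let $D'$ consist of its lower two rows. Define $X^\uparrow\in M^3$ by $X^\uparrow(D)=X(D')$ if the top row of $D$ has one cell, and $X^\uparrow(D)=0$ otherwise. Formula \eqref{eq.partial} gives the following values at $D$, where the entries of the table are to be evaluated at $D'$:
\[
\begin{array}{l|c|c|c}
\text{top row of }D&\partial_2X'&\partial_1Y'&\partial_1X^\uparrow\\\hline
\text{one cell}&-\sR_1X&-\sR_1X-\sL_1X&-\sL_1X\\
\text{two cells, }\lambda_1>\lambda_2&-X&0&X\\
\text{two cells, }\lambda_1=\lambda_2&-X&0&-X\\
\text{three or more cells}&0&0&0
\end{array}
\]
In the first line we used \eqref{eq.Y} and two observations. First, deleting the last cell of the bottom row of $D'$ never leaves a blunt shape. So $(\sR_1X)(D')$ involves only the deletion of the last cell of the middle row of $D$, and this is the term that comes from the outer vertical domino in $\partial_2X'$. Second, deleting that cell alone disconnects $D$, so it contributes nothing to $\partial_1X^\uparrow$.

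Consider the function $Z=\partial_2X'-\partial_1Y'+\partial_1X^\uparrow$ in $M^3$. By the table, $Z(D)=-2X(D')$ in the third case, and $Z(D)=0$ in the others. If $X(D')\neq0$ in the third case, then $\lambda_1=\lambda_2=\lambda_3$. So $Z$ is supported on reduced shapes. On the other hand, $\partial_2X=\partial_1Y$ gives
\[
Z=\partial_1(Y''+X^\uparrow)-\partial_2X''.
\]
By Lemma~\ref{lem.free}(b), $Z=0$. Every blunt $D'$ with $u\ge2$ occurs in the third case, so $X$ vanishes in rows $i+1,i+2$.

Thus $X$ and $Y$ vanish on all shapes with at most two rows. Suppose that they vanish on all shapes with fewer than $m$ rows, where $m\ge3$. Then $\partial_2X=\partial_1Y$ holds in $M^m$, so $X\in\partial_1M^m$ by Lemma~\ref{lem.free}(b). As $X$ is supported on blunt shapes, it is zero in $M^m$ by Lemma~\ref{lem.free}(a). The injectivity of $\partial_1$ then shows that $Y$ is zero in $M^m$ as well. By induction, $X=0$.
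\end{proof}

\subsection{General $k$}

Fix $k\ge2$. To complete the proof of Proposition~\ref{prop.linear}, it is enough to show the following.

\begin{proposition}\label{prop.k}
If $n\ge2$, $X\in\g_n$ and $\partial_kX\in\partial_1\g$, then $\partial_2X\in\partial_1\g$.
\end{proposition}

We first prove this far from the left edge of the quadrant. By transposition, it then holds far from the top edge. A separate argument deals with the corner.

Call a function \emph{negligible} if, for some $C$, it vanishes on all shapes lying in the columns $>C$. The operators $\partial_k$ preserve negligible functions. Let $\overline M^m$ be $M^m$ modulo negligible functions.

\begin{lemma}\label{lem.germ}
Let $m\ge3$, and let $Z,V\in\overline M^m$ be homogeneous with $\partial_kZ=\partial_1V$. Then $Z\in\partial_1\overline M^m$.
\end{lemma}

\begin{proof}
Every connected shape with $m$ rows arises uniquely from a reduced shape with $\mu_m=\mu_{m-1}$, by adding to $\lambda$ a partition $\kappa$ with at most two parts and subtracting some $b\ge0$ from $\mu_m$. The only restriction is $b\le\mu_{m-1}$, and in each degree it affects only negligible functions. Recording $(\kappa,b)$ by $s_\kappa y^b$, we identify $\overline M^m$ with a free module over $\Lambda_2[y]$.

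Let $\rk'=\rk-(\mu_{m-1}-\mu_m)$, with $\rk$ as in the proof of Lemma~\ref{lem.free} for $q=2$. It is independent of $(\kappa,b)$, so it grades this free module, and it takes finitely many values in each degree. The terms of $\partial_k$ that preserve $\rk'$ add an outer ribbon in the first two rows or an inner ribbon in the last row. Together they act as multiplication by $p_k-y^k$. All other terms raise $\rk'$.

The elements $p_1-y$ and $p_k-y^k$ of the polynomial ring $\Lambda_2[y]$ are coprime, because $p_k\ne p_1^k$ in $\Lambda_2$. Let $Z_0$ and $V_0$ be the parts of $Z$ and $V$ for the smallest value of $\rk'$ that occurs in either. Then $(p_k-y^k)Z_0=(p_1-y)V_0$. So $Z_0=(p_1-y)S$ and $V_0=(p_k-y^k)S$ for some $S$. Replacing $(Z,V)$ by $(Z-\partial_1S,V-\partial_kS)$ preserves the equation and raises this smallest value. After finitely many steps we reach $(0,0)$.
\end{proof}

\begin{lemma}\label{lem.far}
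Under the assumptions of Proposition~\ref{prop.k}, there is a $Y\in\g_{n+1}$ such that $\partial_2X-\partial_1Y$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{eq.normal}, we may assume that $X$ is supported on blunt shapes. Write $\partial_kX=\partial_1G$. Lemma~\ref{lem.two} shows that $f=\nabla X\in M^2$ satisfies $Q_kf=0$. The value $(Q_kf)(u,v+k-2;j)$ is $-kf(u,v;j)$ plus a linear combination of values of $f$ on subshapes with a larger difference of row lengths. By descending induction on $v-u$, we see that $f$ is negligible.

Take $Y=(\sR_1+\sL_1)X\in M^2$, extended by zero, and put $Z=\partial_2X-\partial_1Y$. By \eqref{eq.Q}, the restriction of $Z$ to shapes with at most two rows is negligible.

Suppose now that $m\ge3$ and that $Z$ vanishes on the shapes with fewer than $m$ rows in the columns $>C$. We have $\partial_kZ=\partial_1V$ with $V=\partial_2G-\partial_kY$. The columns $>C$ form a translate of the quadrant, so Lemma~\ref{lem.kernel}(b) applies there. After subtracting a multiple of $p_{n+k+1}$, the function $V$ vanishes on the same shapes. Hence $\partial_kZ=\partial_1V$ holds in $\overline M^m$. By Lemma~\ref{lem.germ}, we can change $Y$ on shapes with $m$ rows so that $Z$ becomes negligible on these shapes too. This process ends at $m=n+2$.
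\end{proof}

\begin{lemma}\label{lem.finite}
Let $d\ge2$. If $Z\in\g_d$ and $V\in\g_{d+k-1}$ have finite support and $\partial_kZ=\partial_1V$, then $Z\in\partial_1\g$.
\end{lemma}

\begin{proof}
Let $\Phi(D)\subseteq\Nplus^2$ be the order filter generated by $D$. Choose a cell $c_0$ that lies in $\Phi(D)$ for all $D$ in the two supports. There are only finitely many connected shapes $D$ with $|D|\le d+k$ and $c_0\in\Phi(D)$. List their filters as $\Phi_1,\ldots,\Phi_N$, in an order extending inclusion. Suppose that $Z$ and $V$ are supported on shapes with filters among $\Phi_a,\ldots,\Phi_N$. We show how to eliminate $\Phi_a$.

Use coordinates in which the first row and first column of $\Phi_a$ have index $1$. Then $\Phi_a$ is the complement of a partition $\mu$, of length $\ell$ say. By \eqref{eq.conn}, the connected shapes with filter $\Phi_a$ are the shapes $\lm$ with $\lambda\supseteq\nu$, where
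\[
\nu=(\mu_1+1,\ \mu_1+1,\ \mu_2+1,\ \ldots,\ \mu_\ell+1)
\]
has $\ell+1$ parts. Put $f=\sum_{\lambda\supseteq\nu}Z(\lm)s_\lambda$ and $g=\sum_{\lambda\supseteq\nu}V(\lm)s_\lambda$.

Deleting cells never enlarges the filter, and deleting an inner ribbon makes it strictly smaller. So on the shapes $\lm$, the equation $\partial_kZ=\partial_1V$ says that $p_kf=p_1g$ in $\Lambda$. Therefore $f=p_1h$ and $g=p_kh$ for some $h\in\Lambda$, homogeneous of positive degree.

We claim that $h$ involves only Schur functions $s_\kappa$ with $\kappa\supseteq\nu$. This is clear if $\nu=(1)$. Otherwise let $c$ be a maximal cell of $\nu$, and suppose that some $\kappa$ occurring in $h$ omits $c$. Assume that $c$ is not in the first row. (If it is, then it is not in the first column, and we transpose the argument.) Among all such $\kappa$, choose one with $\kappa_1$ largest. Then $(\kappa_1+1,\kappa_2,\ldots)$ omits $c$, and has the same nonzero coefficient in $p_1h=f$ as $\kappa$ has in $h$. This is a contradiction.

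Thus $h=\sum_{\lambda\supseteq\nu}S(\lm)s_\lambda$ for some $S\in\g_{d-1}$ supported on shapes with filter $\Phi_a$. The functions $Z-\partial_1S$ and $V-\partial_kS$ satisfy the same equation, and only the filters $\Phi_{a+1},\ldots,\Phi_N$ occur in their supports. Induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.k}]
Transposition of shapes is an automorphism of $\A$ that sends $p_r$ to $(-1)^{r-1}p_r$. So Lemma~\ref{lem.far} and its transpose give $Y',Y''\in\g_{n+1}$ and a number $C$ such that $\partial_2X=\partial_1Y'$ in the columns $>C$, and $\partial_2X=\partial_1Y''$ in the rows $>C$. On the intersection of these two regions, $Y'-Y''$ is a multiple of $p_{n+1}$ by Lemma~\ref{lem.kernel}(b). We adjust $Y''$ so that this multiple is zero, and choose $Y\in\g_{n+1}$ agreeing with $Y'$ in the first region and with $Y''$ in the second.

Then $Z=\partial_2X-\partial_1Y$ vanishes in both regions. Only finitely many connected shapes of a given size lie in neither, so $Z$ has finite support. As in the proof of Lemma~\ref{lem.far}, we have $\partial_kZ=\partial_1V$ for some $V\in\g_{n+k+1}$. In each region, $V$ is a multiple of $p_{n+k+1}$, and the two multiples agree because the regions overlap in a quadrant. Subtracting this multiple, we may assume that $V$ has finite support. Lemma~\ref{lem.finite} gives $Z\in\partial_1\g$, and hence $\partial_2X\in\partial_1\g$.
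\end{proof}

This completes the proofs of Lemma~\ref{lem.core} and of Theorems~\ref{thm.main} and~\ref{thm.coord}.

\section{The known families}\label{sect.classical}

Let $A_r=\alpha_1+\cdots+\alpha_r$ and $B_r=\beta_1+\cdots+\beta_r$, and let $\mathbf x=x_1+x_2+\cdots$. By \cite[Theorem~1.4]{H2}, the refined dual canonical stable Grothendieck polynomials are given, in plethystic notation, by
\[
g_\lm(\mathbf x;\alpha,\beta)=\det\bigl(h_{\lambda_i-\mu_j-i+j}[\mathbf x-A_{\lambda_i-1}+A_{\mu_j}+B_{i-1}-B_{j-1}]\bigr).
\]
They specialize to $\widetilde g_\lm$ for $\alpha=0$ and $\beta_i=t_i$. The following is a restatement, in our language, of the skew Schur expansion in \cite{H1}.

\begin{proposition}\label{prop.known}
We have $g_\lm(\mathbf x;\alpha,\beta)=F^w_\lm$ for a symmetric column-linear weight $w$ with twist $0$. In particular, the weight \eqref{eq.GGL} has twist $0$.
\end{proposition}

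\begin{proof}
By the Cauchy--Binet formula, $g_\lm=\sum_{\rho,\nu}U(\rho/\mu)s_{\nu/\rho}U'(\lambda/\nu)$, where
\begin{align*}
U(\rho/\mu)&=\det\bigl(h_{\rho_i-\mu_j-i+j}[A_{\mu_j}-B_{j-1}]\bigr),\\
U'(\lambda/\nu)&=\det\bigl(h_{\lambda_i-\nu_j-i+j}[B_{i-1}-A_{\lambda_i-1}]\bigr).
\end{align*}
These determinants vanish unless $\mu\subseteq\rho$ and $\nu\subseteq\lambda$, respectively. The matrices are block triangular, with one block for each component and a block $(1)$ for each empty row. So $U$ and $U'$ are functions of the shape, multiplicative over components. Setting $\mathbf x=0$ gives $UU'=1$. Hence $w=U\sigma(x)U^{-1}$ has the required properties.
\end{proof}

These polynomials occupy a small part of the space in Theorem~\ref{thm.coord}. For example, the horizontal domino $\{(i,j),(i,j+1)\}$ has $w_D'(0)=-\alpha_j$, whereas the theorem allows an independent value for every $(i,j)$.

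We now prove two converses. The first says that $\ceq$ is the finest possible local refinement of $g_\lm$. The second explains why one counts columns.

\begin{corollary}\label{cor.converse}
Let $w_D(x)=c_Dx^{\col(D)}$ for connected $D$, where the $c_D\in K$ are arbitrary except that $c_D=1$ for single cells. Then $w$ is symmetric if and only if it is the weight \eqref{eq.GGL} for some $t_1,t_2,\ldots\in K$.
\end{corollary}

\begin{proof}
The ``if'' part is the theorem of \cite{GGL}. Conversely, $w$ is column-linear, and $w_D'(0)=0$ whenever $D$ has at least two columns. The only test shapes with one column are the dominoes $\{(i,1),(i+1,1)\}$. Let $t_i$ be the coefficient $c_D$ of the $i$-th such domino. Then $w$ and the weight \eqref{eq.GGL} have the same coordinates, so they are equal by Theorem~\ref{thm.coord}(b).
\end{proof}

\begin{corollary}
Let $w_D(x)=x^{d(D)}$ for connected $D$, where the $d(D)$ are positive integers and $d(D)=1$ for single cells. Then $w$ is symmetric if and only if $d=\col$ or $d=\row$.
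\end{corollary}

\begin{proof}
The weight $x^{\col}$ is symmetric by \cite{LP}, and so is its transpose $x^{\row}$. Suppose that $w$ is symmetric and $d\ne\col$. Let $\delta(x)\in\g_n[x]$ be the lowest part of $w-x^{\col}$, so that $n\ge2$. Comparing the two commutation relations in degree $n+1$ gives $y\,\partial_1\delta(x)=x\,\partial_1\delta(y)$. By Proposition~\ref{prop.linear}(a), $\delta(x)\equiv\eta(x)p_n$ modulo terms linear in $x$, for some $\eta\in x^2K[x]$.

If $d(D)\ne\col(D)$, then one of these numbers is at least $2$. So $\eta\ne0$, and therefore $d\ne\col$ on every ribbon with $n$ cells. The one-column ribbons show that $\eta=\pm x^e$ for some $e\ge2$. A ribbon with $r\ge2$ columns shows that $x^r$ occurs in $\eta$, so $r=e$. As $r$ can be any of $2,\ldots,n$, we get $n=e=2$.

It follows that $d=2$ on vertical dominoes and $d=1$ on horizontal dominoes. So the transpose of $w$ agrees with $x^{\col}$ on dominoes. By the argument just given, it equals $x^{\col}$.
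\end{proof}

\section{A weight with nonzero twist}\label{sect.example}

Fix $t,\gamma\in K$, and define the Lucas polynomials by $\{0\}=0$, $\{1\}=1$ and $\{n\}=t\{n-1\}+\gamma\{n-2\}$. For a shape $D$ and an integer $d$, let $n_d$ be the number of rows of $D$ that contain a cell of content $d$ or $d+1$. Put
\begin{equation}\label{eq.lucas}
w_D(x)=\prod_{d:\ n_d>0}
\begin{cases}
\{n_d\},&\text{if a row of $D$ ends in a cell of content $d$;}\\
x\{n_d\}+\gamma\{n_d-1\},&\text{otherwise.}
\end{cases}
\end{equation}
Cells in different components differ in content by at least $2$, and the smallest $d$ in the product contributes the factor $x$. So this is a local weight. It is column-linear, and $w_D\in\mathbb N[x,t,\gamma]$.

For connected $D$, the product has $\row(D)+\col(D)$ factors, and $\sum_dn_d=|D|+\row(D)$. So for $\gamma=0$ we get $w_D=x^{\col(D)}t^{|D|-\col(D)}$, which is \eqref{eq.GGL} with all $t_i=t$.

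\begin{example}
The weight of a ribbon does not depend on $\gamma$. The $2\times2$ square has weight $xt(xt+\gamma)$. Hence $F^w_{(2,2)}=\widetilde g_{(2,2)}(\mathbf x;t,t,\ldots)+t\gamma\,s_{(1)}$.
\end{example}

\begin{theorem}\label{thm.lucas}
The weight \eqref{eq.lucas} is symmetric, and its twist has $\theta_{12}=-t\gamma$.
\end{theorem}

The method for the symmetry is not new. It is the Bethe ansatz for the avalanche and chipping processes of \cite{PIPH,Po}, and the functions $G_\mu$ below are relatives of those in \cite{Bo}. What matters here is that it yields a local weight on rpps that cannot be obtained from a multiplicative $U$.

\begin{proof}
Fix $m$. For a power series $f$ in $z_1,\ldots,z_m$, let $\langle f\rangle$ be the antisymmetrization of $f\Pi$, where
\[
\Pi=\prod_{r<s}(1-tz_s-\gamma z_rz_s).
\]
The product $(1-tz_r-\gamma z_rz_{r+1})\Pi$ is symmetric in $z_r,z_{r+1}$. So if $f$ is symmetric in these two variables, then $\langle f\rangle=\langle(tz_r+\gamma z_rz_{r+1})f\rangle$. If $f$ is symmetric in the $n$ consecutive variables $z_a,\ldots,z_b$, it follows by induction on $n$ that
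\begin{equation}\label{eq.topple}
\langle f\rangle=\bigl\langle\bigl(\{n\}\,z_a\cdots z_{b-1}+\gamma\{n-1\}\,z_a\cdots z_b\bigr)f\bigr\rangle.
\end{equation}
For the induction step, apply the two-variable rule in $z_{b-1},z_b$ to the term $\{n-1\}z_a\cdots z_{b-2}f$. In the first term of \eqref{eq.topple}, substitute $1=(1-xz_b)+xz_b$. This gives
\begin{equation}\label{eq.step}
\langle f\rangle=\{n\}\bigl\langle z_a\cdots z_{b-1}(1-xz_b)f\bigr\rangle+\bigl(x\{n\}+\gamma\{n-1\}\bigr)\bigl\langle z_a\cdots z_bf\bigr\rangle.
\end{equation}

For a partition $\mu$ with at most $m$ parts, put $G_\mu=\langle\prod_rz_r^{\mu_r+m-r}\rangle$. We claim that
\begin{equation}\label{eq.pieri}
G_\mu\prod_{r=1}^m\frac1{1-xz_r}=\sum_{\lambda\supseteq\mu}w_\lm(x)\,G_\lambda,
\end{equation}
where $\lambda$ has at most $m$ parts.

Move the symmetric product inside the bracket. Call an index $r$ \emph{active} as long as the factor $(1-xz_r)^{-1}$ is present. We process the exponents $e=0,1,2,\ldots$ in turn. At stage $e$, in each term, the exponents decrease weakly with $r$, and the inactive indices are those with exponent less than $e$. The indices with exponent $e$ form an interval $[a,b]$, and the term is symmetric in the corresponding variables. If the interval is nonempty, apply \eqref{eq.step}. Either $b$ becomes inactive with exponent $e$ and the other indices in the interval move to $e+1$, or all of them move to $e+1$.

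The terms that still have active indices have degree tending to infinity. Each $G_\lambda$ with $\lambda\supseteq\mu$ arises from exactly one sequence of choices: take the first alternative exactly when $e$ is one of the numbers $\lambda_r+m-r$. At stage $e=d+m$, the length of the interval is the number of $r$ with $\mu_r-r\le d\le\lambda_r-r$. This is $n_d$, except when $d=\mu_r-r=\lambda_r-r$ for an empty row $r$. In that case $n_d=0$, the length is $1$, and the factor is $\{1\}=1$. This proves \eqref{eq.pieri}.

The lowest-degree parts of the $G_\lambda$ are distinct alternants, so expansions in the $G_\lambda$ are unique. Multiplication by $\prod_r(1-xz_r)^{-1}$ commutes with multiplication by $\prod_r(1-yz_r)^{-1}$. Since $m$ is arbitrary, \eqref{eq.pieri} gives $w(x)w(y)=w(y)w(x)$.

Finally, compare $w$ with its specialization at $\gamma=0$, which has twist $0$ by Proposition~\ref{prop.known}. Among the test shapes with at most four cells, the values $w_D'(0)$ differ only on $(2,2)$, where the difference is $t\gamma$. So the two normalized functions $U$ have the same parameters in levels $1$ and $2$. Equations \eqref{eq.variation} and \eqref{eq.tworow} with $n=4$ now give $-\theta_{12}=t\gamma$.
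\end{proof}

\end{document}
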